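\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\BF{{\mathbb F}}
\def\BG{{\mathbb G}}
\def\BQ{{\mathbb Q}}
\def\BS{{\mathbb S}}
\def\BT{{\mathbb T}}
\def\BX{{\mathbb X}}
\def\BY{{\mathbb Y}}
\def\BZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\Add{\operatorname{Add}}
\def\cell{\operatorname{cell}}
\def\Ext{\operatorname{Ext}}
\def\Filt{\operatorname{Filt}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\Mod{\operatorname{Mod}}
\def\Proj{\operatorname{Proj}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

\title[Precovers without direct limits]{Purity and precovers without direct limits}
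\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ be a class of morphisms in a locally presentable category which contains the isomorphisms and is closed under products and $\lambda$-pure subobjects. We prove in ZFC that the $\cE$-projective objects form a precovering class. For modules this contains the theorem of Holm and J\o rgensen on pure quotients, its extension by El Bashir and Krause, and the Eklof--Trlifaj theorem, but it requires neither closure under direct limits nor a generating set. It also gives the optimal bound $|M|^{|R|+\aleph_0}$ for the size of the covers of Holm and J\o rgensen.

We show that every class of modules closed under pure quotients generates a complete cotorsion pair, and that every class closed under products and pure submodules cogenerates one.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

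{\bf Precovers. }
Let $\BF$ be a class of modules over a ring $R$. An $\BF$-precover of a module $M$ is a homomorphism $F\to M$, with $F$ in $\BF$, through which all such homomorphisms factor. It is a cover if every endomorphism of $F$ over $M$ is invertible. The class is (pre)covering if every module has a (pre)cover. The same definitions apply in any category.

Holm and J\o rgensen proved in \cite[thm.~2.5]{HJ} that, for a class closed under pure quotients, the properties ``closed under direct sums'', ``precovering'' and ``covering'' coincide. The hard part is the existence of precovers. This was extended to finitely accessible additive categories in \cite{CPT}. The strongest form we know is due to Krause \cite[sec.~2]{Krause}, who builds on El Bashir \cite{ElBashir}: in a locally presentable additive category, a class is precovering if it is closed under direct sums, direct limits, and $\mu$-pure quotients for some regular cardinal $\mu$. All these results concern classes which are closed under direct limits.

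A second group of results, due to Eklof and Trlifaj \cite{ET}, Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SaorinStovicek}, and Enochs \cite{Enochs}, does without that closure property. In exchange, the class must be built by transfinite extensions from a {\em set} of modules. This paper proves an existence theorem which has neither restriction.

{\bf Purity. }
For a class $\cE$ of morphisms, let $\Proj\cE$ consist of the objects $G$ such that $\Hom(G,p)$ is surjective for each $p$ in $\cE$. Our main result (Theorem \ref{thm:main}) says the following.

\begin{quote}
\em Let $\cE$ be a class of morphisms in a locally presentable category. Suppose that $\cE$ contains the isomorphisms and is closed, in the category of morphisms, under products and under $\lambda$-pure subobjects for some regular $\lambda$. Then $\Proj\cE$ is precovering.
\end{quote}

We call such an $\cE$ {\em admissible}. The category need not be additive, and the precovers come from a weak factorization system.

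Every class of modules which is closed under direct sums and pure quotients has the form $\Proj\cE$ with $\cE$ admissible. So do $\Add\BS$ and ${}^\perp(\BS^\perp)$ for each set $\BS$ of modules. The classes of modules in Krause's theorem turn out to be exactly those classes of this form which are closed under direct limits (Theorem \ref{thm:Krause}).

The method also controls cardinalities. In the situation of \cite[thm.~2.5]{HJ}, the cover of $M\neq0$ has at most $|M|^{|R|+\aleph_0}$ elements, and this bound is attained (Theorem \ref{thm:HJ} and Example \ref{exa:sharp}). The counting arguments of \cite{BBE} and \cite{ElBashir} also bound the size of covers, but we have not seen the exact value stated.

{\bf Cotorsion pairs. }
The second main result of Holm and J\o rgensen, \cite[thm.~3.4]{HJ}, obtains a perfect cotorsion pair from a class which contains $R$ and has four closure properties: extensions, direct sums, pure submodules, and pure quotients. We show that the last property alone makes the generated cotorsion pair complete, even after an arbitrary set of modules is added (Theorem \ref{thm:generated}).

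Their work was prompted by the theorem of Rada and Saor\'{\i}n \cite[cor.~3.5(c)]{RS} that a class $\BY$ closed under products and pure submodules is preenveloping. We show that the same hypothesis makes ${}^\perp\BY$ special precovering, and that closure under $\lambda$-pure submodules is enough (Theorem \ref{thm:cogenerated}). In particular, a cotorsion pair is complete whenever its second half is closed under $\lambda$-pure submodules. Completeness was known when the second half is closed under direct limits, by \v{S}aroch \cite[thm.~6.1]{Saroch}; such pairs are generated by a set, while ours need not be.

{\bf Methods. }
A deconstruction asks for filtrations whose small {\em factors} lie in the given class. We ask instead that the large {\em tails} lie in the class. Section \ref{sec:tails} shows that this is enough for a small object argument, by adapting the model theoretic construction of existentially closed structures. Other small object arguments for proper classes appear in \cite{AHS} and \cite{Chorny}, and projectivity classes are studied under Vop\v{e}nka's Principle in \cite{CR}.

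Section \ref{sec:purity} finds the filtrations by assembling all unsolvable lifting problems in one reduced product. This idea is taken from \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[lem.~2.3 and prop.~2.4]{SS}; see also \cite[lem.~4.2 and 5.5]{Saroch}. They used it to find dense systems of submodules with quotients in ${}^\perp\BY$. We apply it to subdiagrams of all sizes at once.

{\bf Applications. }
Our classes are closed under set indexed intersections (Theorem \ref{thm:intersections}). For instance, the modules of projective dimension $\leq n$ in an arbitrary torsion class form a precovering class. Example \ref{exa:new} gives one of our classes which is not closed under direct limits and, if there is no measurable cardinal, is not generated by a set. Remark \ref{rmk:limits} explains why neither closure hypothesis can be removed from the main theorem.

{\bf Notation. }
Modules are $R$-left-modules and $\rho=|R|+\aleph_0$. Classes are closed under isomorphisms. Sums and products are set indexed and may be empty. The letters $\lambda$ and $\mu$ denote infinite regular cardinals. We write $\BX^\perp=\Ker\Ext^1(\BX,-)$ and ${}^\perp\BY=\Ker\Ext^1(-,\BY)$.

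Throughout, $\cK$ is a locally $\lambda$-presentable category with initial object $0$; it remains so when $\lambda$ is increased. Its category of morphisms $\cK^\to$ is also locally $\lambda$-presentable, the $\lambda$-presentable objects being the morphisms between $\lambda$-presentable objects. If $\lambda>\rho$, then a module is $\lambda$-presentable precisely when its cardinality is $<\lambda$.

A morphism $m:X\to Y$ is {\em $\lambda$-pure} if, for all $t:P\to Q$ between $\lambda$-presentable objects and all $a:P\to X$, the morphism $a$ factors through $t$ whenever $ma$ does. We use the following facts from \cite[chaps.~1 and 2]{AR}. A $\lambda$-pure morphism is monic, and is $\mu$-pure for $\mu\leq\lambda$. If $nm$ is $\lambda$-pure then so is $m$. A $\lambda$-directed colimit of split monomorphisms is $\lambda$-pure. Finite products commute with $\lambda$-directed colimits. A submodule $B\subseteq G$ is $\lambda$-pure if and only if homomorphisms from $\lambda$-presentable modules to $G/B$ lift to $G$, and then $G/B$ is called a $\lambda$-pure quotient. Ordinary purity is the case $\lambda=\aleph_0$.

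For a class $\cL$ of morphisms, $\cL^\square$ and ${}^\square\cL$ are the classes of morphisms with the right, respectively left, lifting property against $\cL$, and $\cell\cL$ is the class of transfinite composites of pushouts of members of $\cL$. Both $\cL^\square$ and ${}^\square\cL$ contain the isomorphisms and are closed under retracts. The first is closed under products, and the second under pushouts and transfinite composites. A {\em lifting pair} $(\cL,\cR)$ has $\cL={}^\square\cR$ and $\cR=\cL^\square$. It is a {\em weak factorization system} if each morphism is a member of $\cL$ followed by a member of $\cR$.

\section{Tail classes}
\label{sec:tails}

This section proves a small object argument for certain proper classes of morphisms (Theorem \ref{thm:soa}).

Call a morphism {\em $\lambda$-small} if it is a pushout of a morphism between $\lambda$-presentable objects; these are the $\lambda$-presentable morphisms of H\'ebert \cite{Hebert}. For example, let $\lambda>\rho$ and let $B\subseteq B'$ be modules with $|B'/B|<\lambda$. Choose $Q\subseteq B'$ with $|Q|<\lambda$ and $B+Q=B'$. Then $B\subseteq B'$ is a pushout of $B\cap Q\subseteq Q$, so it is $\lambda$-small.

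\begin{Definition}
\begin{enumerate}
\item A class $\cL$ of morphisms is a {\em $\lambda$-tail class} if each $A\to G$ in $\cL$ is the composite of a continuous chain
\[
A=G_0\to G_1\to\cdots\to G_\sigma=G
\]
such that, for $\alpha<\sigma$, the step $G_\alpha\to G_{\alpha+1}$ is $\lambda$-small and the tail $G_\alpha\to G$ is in $\cL$. The steps need not be in $\cL$.

\item A class $\cE$ of morphisms is {\em $\lambda$-admissible} if it contains the isomorphisms and is closed in $\cK^\to$ under products and $\lambda$-pure subobjects. This property persists when $\lambda$ is increased. We call $\cE$ {\em admissible} if it holds for some $\lambda$.
\end{enumerate}
\end{Definition}

\begin{Definition}
A {\em problem} for $p:X\to Y$ is a triple $(t,a,b)$, where $t:P\to Q$ is a morphism between $\lambda$-presentable objects and $a:P\to X$, $b:Q\to Y$ satisfy $pa=bt$. A {\em solution} is a morphism $d:Q\to X$ with $dt=a$ and $pd=b$.

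An {\em $\cL$-extension} of $p$ is a factorization $p=p'j$ with $j$ in $\cell\cL$. It {\em solves} the problem if $(t,ja,b)$ has a solution as a problem for $p'$.

A morphism $(m_0,m_1):p\to\tilde p$ in $\cK^\to$ {\em reflects solvability} if a problem $(t,a,b)$ for $p$ has a solution whenever the problem $(t,m_0a,m_1b)$ for $\tilde p$ has one.
\end{Definition}

\begin{Lemma}
\label{lem:closed}
Let $\cL$ be a $\lambda$-tail class. Suppose that each problem for $p:X\to Y$ which is solved by some $\cL$-extension has a solution. Then $p$ is in $\cL^\square$.
\end{Lemma}

\begin{proof}
Let $\ell:A\to G$ be in $\cL$, with chain $(G_\alpha)_{\alpha\leq\sigma}$ and tails $g_\alpha:G_\alpha\to G$. Let $u:A\to X$ and $v:G\to Y$ satisfy $pu=v\ell$. We construct compatible morphisms $u_\alpha:G_\alpha\to X$ with $u_0=u$ and $pu_\alpha=vg_\alpha$. Then $u_\sigma$ is the required diagonal. Continuity takes care of limit ordinals.

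Suppose that $u_\alpha$ is given. Write $G_\alpha\to G_{\alpha+1}$ as the pushout of a morphism $t:P\to Q$ between $\lambda$-presentable objects, with structure morphisms $a:P\to G_\alpha$ and $b:Q\to G_{\alpha+1}$. Then
\[
(t,\;u_\alpha a,\;vg_{\alpha+1}b)
\]
is a problem for $p$.

Push out the whole tail $g_\alpha$ along $u_\alpha$. This gives $j:X\to X'$ and $w:G\to X'$ with $ju_\alpha=wg_\alpha$, and $p':X'\to Y$ with $p'j=p$ and $p'w=v$. Since $g_\alpha$ is in $\cL$, this is an $\cL$-extension, and it solves the problem by means of $wg_{\alpha+1}b$. Hence the problem has a solution $d:Q\to X$. Together, $u_\alpha$ and $d$ define $u_{\alpha+1}$.
\end{proof}

\begin{Lemma}
\label{lem:reflect}
Let $\cL$ be a $\lambda$-tail class.
\begin{enumerate}
\item If $(m_0,m_1):p\to\tilde p$ reflects solvability and $\tilde p$ is in $\cL^\square$, then $p$ is in $\cL^\square$.
\item The class $\cL^\square$ is $\lambda$-admissible.
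\end{enumerate}
\end{Lemma}

\begin{proof}
(1). Let the $\cL$-extension $p=p'j$ solve $(t,a,b)$ by means of $d$. Since $j$ lifts against $\tilde p$, there is a morphism $e$ with $ej=m_0$ and $\tilde pe=m_1p'$. Then $ed$ solves $(t,m_0a,m_1b)$, so $(t,a,b)$ has a solution. Now apply Lemma \ref{lem:closed}.

(2). A solution of $(t,a,b)$ is the same as a factorization in $\cK^\to$ of $(a,b):t\to p$ through $(t,1_Q):t\to 1_Q$. The objects $t$ and $1_Q$ are $\lambda$-presentable, so $\lambda$-pure morphisms of $\cK^\to$ reflect solvability. Hence (1) applies to them.
\end{proof}

\begin{Theorem}
\label{thm:soa}
If $\cL$ is a $\lambda$-tail class, then each morphism $M\to N$ factors as $M\to C\to N$ with $M\to C$ in $\cell\cL$ and $C\to N$ in $\cL^\square$.
\end{Theorem}

\begin{proof}
Consider first any $p:X\to N$. Up to isomorphism, its problems form a set $\{\pi_\xi\mid\xi<\tau\}$. Define a continuous chain $(X_\xi)_{\xi\leq\tau}$ over $N$, starting with $X_0=X$. If some $\cL$-extension of $X_\xi\to N$ solves the problem induced by $\pi_\xi$, let $X_\xi\to X_{\xi+1}\to N$ be such an extension. Otherwise let $X_{\xi+1}=X_\xi$. Global choice is not needed: if only candidates of least rank are allowed, then the possible partial chains form a set.

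Write $p^+$ for $X_\tau\to N$. It is an $\cL$-extension of $p$, and each $\cL$-extension of $p^+$ is an $\cL$-extension of every $X_\xi\to N$. Therefore a problem for $p$ which is solved by an $\cL$-extension of $p^+$ is already solved by $p^+$.

Now let $p_0$ be the given morphism $M\to N$. Define $p_\alpha:C_\alpha\to N$ for $\alpha\leq\lambda$ by $p_{\alpha+1}=p_\alpha^+$, taking colimits at limit ordinals. Then $M\to C_\lambda$ is in $\cell\cL$.

If $(t,a,b)$ is a problem for $p_\lambda$, then $a$ factors through some $C_\alpha$ with $\alpha<\lambda$, so the problem is induced by one for $p_\alpha$. If an $\cL$-extension of $p_\lambda$ solves it, then so does $p_{\alpha+1}$, and hence so does $p_\lambda$. By Lemma \ref{lem:closed}, $p_\lambda$ is in $\cL^\square$.
\end{proof}

\section{Purity}
\label{sec:purity}

This section shows that ${}^\square\cE$ is a tail class when $\cE$ is admissible. The main result follows (Theorem \ref{thm:main}), along with a bound on the size of precovers (Theorem \ref{thm:size}).

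Fix a morphism $f:A\to G$. Write it as the colimit in $\cK^\to$ of a diagram of $\lambda$-presentable objects $f_i:A_i\to B_i$, with structure morphisms $a_i:A_i\to A$ and $b_i:B_i\to G$. We regard the diagram as indexed by a quiver $\Gamma$; forgetting the composition in the index category does not change the colimit. Call a subquiver {\em small} if it has fewer than $\lambda$ vertices and arrows.

For a subquiver $S$, let $A_S\to B_S$ be the colimit over $S$ of the $f_i$, and put
\[
G_S=A\amalg_{A_S}B_S.
\]
There are canonical morphisms $f^S:A\to G_S$ and $g_S:G_S\to G$, and $b_i^S:B_i\to G_S$ for each vertex $i$ of $S$. To give a morphism $G_S\to X$ is to give a morphism $x:A\to X$ and a cocone $(y_i:B_i\to X)$ over $S$ such that $y_if_i=xa_i$.

\begin{Lemma}
\label{lem:quiver}
We have $G_\emptyset=A$ and $G_\Gamma=G$, and $S\mapsto G_S$ sends unions of non-empty chains to colimits. If $T$ is small, then $G_S\to G_{S\cup T}$ is $\lambda$-small.
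\end{Lemma}

\begin{proof}
The first sentence follows from the universal property. Put $U=S\cap T$. A cocone over $S\cup T$ is a pair of cocones over $S$ and $T$ which agree on $U$. So the universal property also shows that $G_S\to G_{S\cup T}$ is a pushout of
\[
A_T\amalg_{A_U}B_U\to B_T.
\]
Both these objects are $\lambda$-presentable because $T$ and $U$ are small.
\end{proof}

\begin{Proposition}
\label{pro:key}
Let $\cE$ be $\lambda$-admissible and let $f$ be in ${}^\square\cE$. Then each vertex $i$ of $\Gamma$ lies in a small subquiver $T(i)$, chosen in such a way that the following holds. If a subquiver $S$ is {\em closed}, meaning that $T(i)\subseteq S$ for each vertex $i$ of $S$, then $g_S:G_S\to G$ is in ${}^\square\cE$.
\end{Proposition}

\begin{proof}
Let $\Sigma$ be the set of subquivers $S$, of any size, for which $g_S$ is not in ${}^\square\cE$. For each $S$ in $\Sigma$, choose $p_S:X_S\to Y_S$ in $\cE$ and morphisms
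\[
u_S:G_S\to X_S,\qquad v_S:G\to Y_S,\qquad p_Su_S=v_Sg_S,
\]
such that this square has no diagonal. Let $p:X\to Y$ be the product of the $p_S$.

{\em A reduced product in $\cE$.}
For each small subquiver $T$, put
\[
Z_T=\prod_{S\in\Sigma,\;S\supseteq T}X_S\;\times\prod_{S\in\Sigma,\;S\not\supseteq T}Y_S.
\]
Using $p_S$ or the identity in each coordinate, we get compatible morphisms $q_T:X\to Z_T$ and $r_T:Z_T\to Y$, and $Z_T\to Z_{T'}$ for $T\subseteq T'$. The small subquivers form a $\lambda$-directed set. Let $Z$ be the colimit of the $Z_T$, with induced morphisms $q:X\to Z$ and $r:Z\to Y$. We have $rq=p$.

Consider the following morphisms in $\cK^\to$, which are natural in $T$:
\[
m_T=\bigl((1,q_T),(r_T,1)\bigr):q_T\longrightarrow p\times 1_{Z_T}.
\]
The object $q_T$ is the product of the $1_{X_S}$ for $S\supseteq T$ and the $p_S$ for $S\not\supseteq T$. Project onto the factors of the first kind from $1_{Z_T}$, and onto those of the second kind from $p$. This gives a retraction of $m_T$. Hence the colimit $q\to p\times1_Z$ of the $m_T$ is $\lambda$-pure. Since $p\times 1_Z$ is in $\cE$, so is $q$.

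{\em A square from $f$ to $q$.}
Let $u:A\to X$ have coordinates $u_Sf^S$. For a vertex $i$ of a small subquiver $T$, let $v_{i,T}:B_i\to Z_T$ have coordinates
\[
u_Sb_i^S\quad\text{for }S\supseteq T,\qquad\quad v_Sb_i\quad\text{for }S\not\supseteq T.
\]
Since $p_Su_Sb_i^S=v_Sb_i$, these morphisms are compatible with enlarging $T$. For fixed $T$ they form a cocone over $T$. Each arrow of $\Gamma$ lies in some $T$, so they induce a morphism $v:G\to Z$. Comparing coordinates gives
\[
v_{i,T}f_i=q_Tua_i,\qquad r_Tv_{i,T}=(v_Sb_i)_{S\in\Sigma}.
\]
Therefore $vf=qu$ and $rv=(v_S)_{S\in\Sigma}$.

{\em The subquivers $T(i)$.}
As $f$ is in ${}^\square\cE$, there is a morphism $d=(d_S):G\to X$ with $df=u$ and $qd=v$. For each $S$ in $\Sigma$ we get
\[
d_Sf=u_Sf^S,\qquad p_Sd_S=v_S.
\]
The morphisms $q_Tdb_i$ and $v_{i,T}$ become equal in $Z$, and $B_i$ is $\lambda$-presentable. So they are equal for some small $T=T(i)$ containing $i$. In particular,
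\[
d_Sb_i=u_Sb_i^S\qquad\text{for all }S\in\Sigma\text{ with }S\supseteq T(i).
\]
If a closed subquiver $S$ were in $\Sigma$, this would hold for all its vertices, and hence $d_Sg_S=u_S$. Then $d_S$ would be a diagonal of the square chosen for $S$, a contradiction.
\end{proof}

In the next theorem, one can always make $\lambda$ uncountable by increasing it.

\begin{Theorem}
\label{thm:main}
Let $\lambda$ be uncountable.
\begin{enumerate}
\item If $\cE$ is $\lambda$-admissible, then $\cL={}^\square\cE$ is a $\lambda$-tail class, $(\cL,\cL^\square)$ is a weak factorization system, and each object has a $\Proj\cE$-precover which belongs to $\cL^\square$.
\item For a lifting pair $(\cL,\cR)$, the class $\cR$ is closed under $\lambda$-pure subobjects if and only if $\cL$ is a $\lambda$-tail class. In that case the pair is a weak factorization system.
\end{enumerate}
\end{Theorem}

\begin{proof}
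(1). Let $f$ be in $\cL$ and apply Proposition \ref{pro:key}. Unions of closed subquivers are closed. Each small subquiver is contained in a small closed one: adjoin $T(i)$ for all its vertices $i$, and repeat this $\omega$ times. So $\Gamma$ is a union of small closed subquivers $T_\xi$ for $\xi<\sigma$. Put $S_\alpha=\bigcup_{\xi<\alpha}T_\xi$. By Lemma \ref{lem:quiver}, the $G_{S_\alpha}$ form a continuous chain from $A$ to $G$ with $\lambda$-small steps. Its tails are in $\cL$ because each $S_\alpha$ is closed.

Thus $\cL$ is a $\lambda$-tail class. Since $\cell\cL=\cL={}^\square(\cL^\square)$, Theorem \ref{thm:soa} gives the weak factorization system.

An object $F$ is in $\Proj\cE$ precisely when $0\to F$ is in $\cL$. Given $M$, factor $0\to M$ as $0\to C\to M$. Then $C$ is in $\Proj\cE$, and $C\to M$ is a precover because it belongs to $\cL^\square$.

(2). Combine (1), for $\cE=\cR$, with Lemma \ref{lem:reflect}(2).
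\end{proof}

From now on, $\cK=\Mod R$ and $\lambda>\rho$.

\begin{Lemma}
\label{lem:star}
Let $\cE$ be $\lambda$-admissible and let $G$ be in $\Proj\cE$. One can assign to each finitely generated $B\subseteq G$ a submodule $B^*\subseteq G$ with $|B^*|<\lambda$ so that the following holds. If a submodule $D$ contains $B^*$ for each finitely generated $B\subseteq D$, then $D\subseteq G$ is in ${}^\square\cE$.

In particular, each element of $G$ lies in a submodule $D$ with $|D|<\lambda$ whose inclusion is in ${}^\square\cE$.
\end{Lemma}

\begin{proof}
Write $0\to G$ as the colimit of the morphisms $0\to B$ over the poset of finitely generated submodules, and apply Proposition \ref{pro:key}. Let $B^*$ be the sum of the vertices of $T(B)$. For $D$ as in the statement, the finitely generated submodules of $D$ span a full subquiver $S$ which is closed and has $G_S=D$. For the last assertion, start with a cyclic submodule and close under $B\mapsto B^*$ in $\omega$ steps.
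\end{proof}

\begin{Theorem}
\label{thm:size}
Let $\cE$ be $\lambda$-admissible and let $\kappa$ be an infinite cardinal with $\kappa^{<\lambda}=\kappa$. Each module $M$ with $|M|\leq\kappa$ has a $\Proj\cE$-precover $D\to M$ with $|D|\leq\kappa$.
\end{Theorem}

\begin{proof}
Put $\cL={}^\square\cE$. Take a precover $p:C\to M$ in $\cL^\square$ and apply Lemma \ref{lem:star} to $C$. Note that $\lambda\leq2^{<\lambda}\leq\kappa$. If $D'\subseteq C$ has cardinality $\leq\kappa$, then $p|_{D'}$ has at most $\kappa^{<\lambda}=\kappa$ problems up to isomorphism.

We can therefore build a continuous chain $(D_\alpha)_{\alpha\leq\lambda}$ of submodules of $C$, all of cardinality $\leq\kappa$, such that $D_{\alpha+1}$ contains
\begin{itemize}
\item the submodule $B^*$, for each finitely generated $B\subseteq D_\alpha$;
\item the image of a solution in $C$, for each problem for $p|_{D_\alpha}$ which has a solution as a problem for $p$.
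\end{itemize}
Put $D=D_\lambda$. The first condition puts $D\subseteq C$ in $\cL$. By the second condition and the regularity of $\lambda$, the morphism $p|_D\to p$ reflects solvability, so $p|_D$ is in $\cL^\square$ by Lemma \ref{lem:reflect}(1).

Lifting $D\subseteq C$ against $p|_D$ gives a retraction $C\to D$ over $M$. Hence $D$ is in $\Proj\cE$ and $p|_D$ is a precover.
\end{proof}

\section{Covers}
\label{sec:covers}

This section locates the classes of Holm and J\o rgensen and of Krause among the classes $\Proj\cE$, and finds the optimal bound on the size of the covers in \cite[thm.~2.5]{HJ}.

\begin{Proposition}
\label{pro:Krause}
Let $\BF$ be closed under direct sums, direct limits, and $\mu$-pure quotients. Let $\nu\geq\rho$ satisfy $\nu^{<\mu}=\nu$, and put $\lambda=\nu^+$. Then $\BF=\Proj\cE$ for a $\lambda$-admissible class $\cE$.
\end{Proposition}

\begin{proof}
Let $\cL$ be the class of monomorphisms $B\subseteq G$ such that, for each $h:B\to F$ with $F$ in $\BF$, the pushout $G\amalg_BF$ is in $\BF$. We show that $\cL$ is a $\lambda$-tail class.

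Let $B\subsetneq G$ be in $\cL$. There is a non-zero $\mu$-pure submodule $B'/B$ of $G/B$ of cardinality $\leq\nu$: start with a non-zero element, and close $\mu$ times under solutions of those systems of fewer than $\mu$ linear equations which are solvable in $G/B$. We claim that $B'\subseteq G$ is in $\cL$.

Let $h:B'\to F$ be given with $F$ in $\BF$. The pushout $H$ along $h|_B$ is in $\BF$; write $g:G\to H$ and $k:F\to H$ for its structure maps. The map $g|_{B'}-kh$ vanishes on $B$ and induces
\[
\delta:B'/B\to H.
\]
The composite of $\delta$ with $H\to H/kF\cong G/B$ is the $\mu$-pure inclusion of $B'/B$. So $\delta$ is $\mu$-pure and its cokernel is in $\BF$. This cokernel is the pushout along $h$, which proves the claim.

If the inclusions $B_\alpha\subseteq G$ of a chain of submodules are in $\cL$, then so is the inclusion of their union, since a pushout over the union is the direct limit of the pushouts over the $B_\alpha$. Iterating the claim now shows that $\cL$ is a $\lambda$-tail class.

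By Lemma \ref{lem:reflect}, $\cE=\cL^\square$ is $\lambda$-admissible. For $G$ in $\BF$ the morphism $0\to G$ is in $\cL$, so $\BF\subseteq\Proj\cE$. Conversely, let $G$ be in $\Proj\cE$ and factor $0\to C\to G$ as in Theorem \ref{thm:soa}. Transfinite induction shows that $C$ is in $\BF$. The map $C\to G$ is in $\cE$, so it is a split epimorphism, and $G$ is in $\BF$.
\end{proof}

Recall Enochs' theorem that a precovering class closed under direct limits is covering \cite[cor.~5.2.7]{EJ}. In the next theorem, the fact that (2) gives precovers is the module case of \cite[sec.~2]{Krause}.

\begin{Theorem}
\label{thm:Krause}
For a class $\BF$ closed under direct limits, the following are equivalent, and they imply that $\BF$ is covering.
\begin{enumerate}
\item $\BF=\Proj\cE$ for an admissible class $\cE$.
\item $\BF$ is closed under direct sums, and under $\mu$-pure quotients for some $\mu$.
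\end{enumerate}
\end{Theorem}

\begin{proof}
Proposition \ref{pro:Krause} shows that (2) implies (1). Assume (1), let $\cE$ be $\lambda$-admissible, and put $\cL={}^\square\cE$. Clearly $\BF$ is closed under direct sums. It is covering by Theorem \ref{thm:main} and Enochs' theorem.

Let $Q$ be a $\lambda$-pure quotient of a module in $\BF$, and let $c:C\to Q$ be a cover. The quotient map factors through $c$, so $c$ is surjective and homomorphisms from $\lambda$-presentable modules lift along $c$. A cover is a retract of each precover, so $c$ is in $\cL^\square$.

Let $x$ be in $\Ker c$. By Lemma \ref{lem:star}, $x$ lies in a submodule $D$ with $|D|<\lambda$ and $D\subseteq C$ in $\cL$. Lift the inclusion $c(D)\subseteq Q$ to $s:c(D)\to C$. The map $sc|_D:D\to C$ lies over $Q$, so it extends to an endomorphism of $C$ over $Q$. This endomorphism is invertible and kills $x$. Hence $x=0$, and $Q\cong C$ is in $\BF$.
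\end{proof}

\begin{Theorem}
\label{thm:HJ}
Let $\BF$ be closed under direct sums and pure quotients. Then $\BF=\Proj\cE$ for a $\rho^+$-admissible class $\cE$, and each module $M\neq0$ has an $\BF$-cover $F\to M$ with
\[
|F|\leq|M|^{|R|+\aleph_0}.
\]
\end{Theorem}

\begin{proof}
A direct limit is a pure quotient of the direct sum of its terms, so $\BF$ is closed under direct limits. Apply Proposition \ref{pro:Krause} with $\mu=\aleph_0$ and $\nu=\rho$. Theorem \ref{thm:size} gives a precover of cardinality at most $\kappa=|M|^\rho$. The cover exists by Theorem \ref{thm:Krause} and is a direct summand of this precover.
\end{proof}

\begin{Example}
\label{exa:sharp}
The bound is attained for all infinite cardinals $|R|=\rho\leq\theta=|M|$. Let $k$ be the field with two elements, and put
\[
R=k[x_i\mid i<\rho],\qquad L=k[x_i^{\pm1}\mid i<\rho].
\]
Let $\BF$ consist of the modules on which each $x_i$ acts bijectively. It is closed under direct sums. It is also closed under pure quotients, since homomorphisms from $R/x_iR$ lift along pure epimorphisms.

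Let $J\subseteq L$ be the $R$-submodule spanned by the monomials which have at least one positive exponent. Let $M=(L/J)^{(\theta)}$, with coordinate embeddings $e_\xi:L/J\to M$. Each function $\eta:\rho\to\theta$ defines a homomorphism
\[
\varphi_\eta:L\to M,\qquad\varphi_\eta(s)=\sum_{i<\rho}e_{\eta(i)}(x_is+J).
\]
The sum is finite, because $x_is$ is in $J$ when $x_i$ does not occur in $s$. As $\varphi_\eta(x_i^{-1})=e_{\eta(i)}(1+J)$, the $\varphi_\eta$ are distinct. They all factor through the cover $F\to M$, and $\Hom_R(L,F)\cong F$. Hence $|F|\geq\theta^\rho$.
\end{Example}

\section{Cotorsion pairs}
\label{sec:cotorsion}

This section shows that a purity condition on either half of a cotorsion pair implies completeness.

A cotorsion pair $(\BF,\BG)$ has $\BG=\BF^\perp$ and $\BF={}^\perp\BG$. It is {\em complete} if each module $M$ fits into exact sequences
\[
0\to M\to G\to F\to0,\qquad 0\to G'\to F'\to M\to0
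\]
with $F,F'$ in $\BF$ and $G,G'$ in $\BG$. By a filtration of a module we mean a continuous well ordered chain of submodules from $0$ to the whole module. The modules which have a filtration with consecutive factors in $\BX$ form the class $\Filt\BX$. Eklof's lemma says that $\Filt({}^\perp\BY)={}^\perp\BY$ for every $\BY$; see \cite[lem.~1]{ET}.

\begin{Definition}
A class $\BX$ of modules {\em has $\lambda$-tails} if each $G$ in $\BX$ has a filtration $(G_\alpha)_{\alpha\leq\sigma}$ such that $|G_{\alpha+1}/G_\alpha|<\lambda$ and $G/G_\alpha\in\BX$ for $\alpha<\sigma$.
\end{Definition}

\begin{Lemma}
\label{lem:tails}
A class closed under pure quotients has $\rho^+$-tails. The union of such a class with a set of modules has $\lambda$-tails for some $\lambda$.
\end{Lemma}

\begin{proof}
Choose $G_{\alpha+1}/G_\alpha$ to be a non-zero pure submodule of $G/G_\alpha$ of cardinality $\leq\rho$, and take unions at limit ordinals. By induction, each $G_\alpha$ is pure in $G$. For the second statement, take $\lambda$ above the cardinalities of the modules in the set, and use filtrations of length one for them.
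\end{proof}

When $\BX$ is a set, parts (1) to (3) of the following theorem are the results of \cite{ET}, \cite{Enochs} and \cite{SaorinStovicek} mentioned in the introduction.

\begin{Theorem}
\label{thm:generated}
Let $\BX$ have $\lambda$-tails; for instance, let $\BX$ be any class closed under pure quotients.
\begin{enumerate}
\item $\Filt\BX$ is precovering.
\item Each module $M$ has an exact sequence $0\to M\to Y\to F\to0$ with $Y$ in $\BX^\perp$ and $F$ in $\Filt\BX$.
\item The cotorsion pair $({}^\perp(\BX^\perp),\BX^\perp)$ is complete. Its first half consists of the direct summands of modules in $\Filt(\BX\cup\{R\})$.
\item $\BX^\perp$ is closed under $\lambda$-pure submodules.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\cL$ be the class of monomorphisms with cokernel in $\BX$. Pulling back filtrations of cokernels shows that $\cL$ is a $\lambda$-tail class. The class $\cell\cL$ consists of the monomorphisms with cokernel in $\Filt\BX$, and $Y\to0$ is in $\cL^\square$ precisely when $Y$ is in $\BX^\perp$.

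Theorem \ref{thm:soa} applied to $0\to M$ gives (1), and applied to $M\to0$ it gives (2). If $Y'\subseteq Y$ is $\lambda$-pure, then $(Y'\to0)\to(Y\to0)$ reflects solvability, so Lemma \ref{lem:reflect}(1) gives (4).

For (3) we use Salce's argument \cite{Salce}. Take an exact sequence $0\to K\to P\to M\to0$ with $P$ free, and take $0\to K\to Y\to F\to0$ as in (2). The pushout $E=P\amalg_KY$ fits into exact sequences
\[
0\to Y\to E\to M\to0,\qquad0\to P\to E\to F\to0.
\]
By the second one, $E$ is in $\Filt(\BX\cup\{R\})\subseteq{}^\perp(\BX^\perp)$. This proves completeness. If $M$ is in ${}^\perp(\BX^\perp)$, then the first sequence splits, which proves the description of that class.
\end{proof}

\begin{Lemma}
\label{lem:kernels}
Let $\BY$ be closed under products and $\lambda$-pure submodules. The class $\cE$ of epimorphisms with kernel in $\BY$ is $\lambda$-admissible, and $\Proj\cE={}^\perp\BY$.
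\end{Lemma}

\begin{proof}
The class $\cE$ contains the isomorphisms and is closed under products. Let $p\to\tilde p$ be $\lambda$-pure with $\tilde p$ in $\cE$. Surjectivity means that all problems with $t=(0\to R)$ have solutions, so $p$ is surjective. Morphisms $(P\to0)\to p$ correspond to homomorphisms $P\to\Ker p$, so $\Ker p\to\Ker\tilde p$ is $\lambda$-pure. Hence $p$ is in $\cE$.

The long exact sequence gives ${}^\perp\BY\subseteq\Proj\cE$. Conversely, if $G$ is in $\Proj\cE$, then each epimorphism onto $G$ with kernel in $\BY$ splits.
\end{proof}

\begin{Theorem}
\label{thm:cogenerated}
\begin{enumerate}
\item If $\BY$ is closed under products and $\lambda$-pure submodules, then ${}^\perp\BY$ has $\lambda$-tails, and the cotorsion pair $({}^\perp\BY,({}^\perp\BY)^\perp)$ is complete. This applies to every class closed under products and pure submodules.
\item For a cotorsion pair $(\BF,\BG)$, the class $\BG$ is closed under $\lambda$-pure submodules if and only if $\BF$ has $\lambda$-tails. In that case the pair is complete.
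\end{enumerate}
\end{Theorem}

\begin{proof}
(1). Let $\cE$ be as in Lemma \ref{lem:kernels}, and let $G$ be in ${}^\perp\BY$. Theorem \ref{thm:main} gives a continuous chain $(G_\alpha)$ from $0$ to $G$ with $\lambda$-small steps and with tails in ${}^\square\cE$. The images $G'_\alpha$ of the tails form a filtration of $G$.

The factor $G'_{\alpha+1}/G'_\alpha$ is a quotient of the cokernel of a $\lambda$-small morphism, so its cardinality is $<\lambda$. The morphism $0\to G/G'_\alpha$ is a pushout of $G_\alpha\to G$, so $G/G'_\alpha$ is in $\Proj\cE={}^\perp\BY$. Thus ${}^\perp\BY$ has $\lambda$-tails, and Theorem \ref{thm:generated}(3) applies.

(2). Combine (1) with Theorem \ref{thm:generated}(4).
\end{proof}

\begin{Remark}
\label{rmk:limits}
\begin{enumerate}
\item Neither closure hypothesis can be dropped from Theorem \ref{thm:cogenerated}(1) in ZFC. Eklof and Shelah \cite{ES} proved it consistent that the class ${}^\perp\BZ$ of abelian groups is not precovering. This class equals ${}^\perp\BY$ for $\BY=\{0,\BZ\}$, which is closed under pure submodules. It also equals ${}^\perp\BY$ for the class of all powers $\BZ^I$, which is closed under products. By the proof of Lemma \ref{lem:kernels}, the same conclusion holds for Theorem \ref{thm:main}(1).

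\item Theorem \ref{thm:main} cannot give covers in general, since it applies to the class of projective modules.

\item In Theorem \ref{thm:generated}(1), closure under $\aleph_1$-pure quotients would not be enough. The $\aleph_1$-free abelian groups are closed under such quotients and under transfinite extensions, but they are not precovering \cite{BS}. We do not know whether part (3) holds for every class which is closed under $\mu$-pure quotients for some $\mu$.
\end{enumerate}
\end{Remark}

\section{Applications}
\label{sec:applications}

This section combines the classes found above, and gives an example to which the earlier existence theorems do not apply.

\begin{Theorem}
\label{thm:intersections}
The classes of the form $\Proj\cE$ with $\cE$ admissible are closed under set indexed intersections. In particular, any set indexed intersection of classes of the following kinds is precovering:
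\begin{enumerate}
\item classes closed under direct sums and pure quotients;
\item classes ${}^\perp\BY$, where $\BY$ is closed under products and pure submodules;
\item classes ${}^\perp(\BX^\perp)$, where $\BX$ is the union of a set and a class closed under pure quotients;
\item classes $\Add\BS$ of direct summands of direct sums of modules from a set $\BS$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\cE_k$ be admissible for $k$ in a set $I$. Choose $\lambda>|I|+\rho$ such that each $\cE_k$ is $\lambda$-admissible, and put $\cL={}^\square(\bigcup_k\cE_k)$. For $f$ in $\cL$, apply Proposition \ref{pro:key} to each $\cE_k$, using the same quiver $\Gamma$. This gives small subquivers $T_k(i)$. Their union $T(i)=\bigcup_kT_k(i)$ is small and works for all $k$ at once.

The proof of Theorem \ref{thm:main}(1) now shows that $\cL$ is a $\lambda$-tail class. So $\cL^\square$ is admissible by Lemma \ref{lem:reflect}, and $\Proj(\cL^\square)=\bigcap_k\Proj\cE_k$.

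It remains to see that the listed classes have the required form. For (1) use Theorem \ref{thm:HJ}, and for (2) use Lemma \ref{lem:kernels}. For (3), apply that lemma to $\BY=\BX^\perp$, as permitted by Lemma \ref{lem:tails} and Theorem \ref{thm:generated}(4). For (4), the morphisms $0\to S$ with $S$ in $\BS$ are $\lambda$-small for large $\lambda$, so they form a $\lambda$-tail class $\cL$, and $\Proj(\cL^\square)=\Add\BS$ by Theorem \ref{thm:soa}.
\end{proof}

\begin{Example}
Let $(\BT,\BF)$ be a torsion pair. It need not be hereditary or of finite type, as it was in \cite[sec.~4]{HJ}.
\begin{enumerate}
\item The class $\BF$ is closed under products and submodules, so ${}^\perp\BF$ is the first half of a complete cotorsion pair.
\item For each $n\geq0$, the modules in $\BT$ of projective dimension $\leq n$ form a precovering class. Indeed, $\BT$ is closed under direct sums and quotients, and by \cite{AEJO} the modules of projective dimension $\leq n$ form a class ${}^\perp(\BS^\perp)$ with $\BS$ a set.
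\end{enumerate}
\end{Example}

The last example uses reduced powers of $\BZ$ in the manner of Dugas and G\"obel \cite{DG}.

\begin{Example}
\label{exa:new}
Let $R$ be the ring of triangular $2\times2$ matrices over $\BZ$, so that an $R$-module is a homomorphism $(M_1\to M_2)$ of abelian groups. An extension of $(T\to0)$ by $(0\to Y)$ is just a homomorphism $T\to Y$, and
\[
\Ext^1_R\bigl((T\to0),(0\to Y)\bigr)\cong\Hom_\BZ(T,Y).
\]
The class
\[
\BX=\{\,(T\to0)\mid\Hom_\BZ(T,\BZ)=0\,\}
\]
is closed under quotients. By Theorem \ref{thm:generated}, $\BF={}^\perp(\BX^\perp)$ is the first half of a complete cotorsion pair.

The class $\BF$ is not closed under direct limits. Indeed, $(0\to\BQ)$ is a direct limit of copies of the projective module $(0\to\BZ)$. It is not in $\BF$, because $(0\to\BZ)$ is in $\BX^\perp$ and $\Ext^1_\BZ(\BQ,\BZ)\neq0$.

Assume now that there is no measurable cardinal. We show that the cotorsion pair is not generated by a set. Otherwise, Theorem \ref{thm:generated}(3) and Eklof's lemma would give a set $\BX_0\subseteq\BX$ with $\BX_0^\perp=\BX^\perp$. Let $\kappa$ be an uncountable regular cardinal above the cardinalities of its members. Let $Y$ be the quotient of $\BZ^\kappa$ by the subgroup of sequences with bounded support.

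The map $\BZ^\kappa\to Y$ is a $\kappa$-directed colimit of split epimorphisms. For $(T\to0)$ in $\BX_0$, each homomorphism $T\to Y$ therefore lifts to $\BZ^\kappa$, and so it is zero. Hence $(0\to Y)$ is in $\BX_0^\perp$.

On the other hand, \L o\'s's theorem says that, in the absence of measurable cardinals, a homomorphism $\BZ^\kappa\to\BZ$ which vanishes on $\BZ^{(\kappa)}$ is zero; see \cite[sec.~III.3]{EM}. So $(Y\to0)$ is in $\BX$. Since $Y\neq0$, the module $(0\to Y)$ is not in $\BX^\perp$, a contradiction.
\end{Example}

\end{document}
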